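\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SI}{\Sigma}
\newcommand{\G}{\Gamma}
\newcommand{\oG}{\overline\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Odd}{\mathcal O}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title{Dimers on surface graphs and odd chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cimasoni and Reshetikhin expressed the dimer partition function of a graph in a compact oriented surface, possibly with boundary, as a combination of Pfaffians whose coefficients are Arf invariants. We give a short self-contained proof of their theorem. The sign of a dimer configuration in the Pfaffian is extended to all chains with the same boundary, and one lemma computes how this sign changes when a closed curve is added. The existence of Kasteleyn orientations, the associated quadratic forms and the Pfaffian formula all follow from this lemma.
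\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The partition function of the dimer model on a graph $\G$ is the weighted sum of its perfect matchings, or dimer configurations. The Pfaffian of a skew-symmetric adjacency matrix of $\G$ is the same sum with signs, which depend on an orientation of the edges. Kasteleyn \cite{K1,K2} showed that these signs can be made equal when $\G$ is planar, and announced that $2^{2g}$ Pfaffians suffice in genus $g$. This was proved by Galluccio and Loebl \cite{GL} and by Tesler \cite{T}.

Cimasoni and Reshetikhin found the meaning of the coefficients, first for closed surfaces \cite{CR1} and then for surfaces with boundary \cite{CR2}. For a graph $\G$ in a compact oriented surface $\SI$, a Kasteleyn orientation $K$ and a dimer configuration $D_0$ determine an explicit quadratic form $q^K_{D_0}$ on $H_1(\SI;\Z_2)$, and
\[
Z(\G;w\,|\,\partial D_0)=\frac1{2^g}\sum_{[K]}\Arf(q^K_{D_0})\,\e^K(D_0)\Pf(A^K).
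\]
A similar formula gives the contribution of each homology class.

The difficulty is to show that $q^K_{D_0}$ is well defined on homology and quadratic. In \cite{CR1,CR2}, this is deduced from a vector field constructed by Kuperberg \cite{Kup} and from Johnson's theorem on spin structures \cite{Jo}. The simplest proof known to us is Cimasoni's later one for closed surfaces \cite[Section 3]{C1}, also presented in \cite{C2}. It uses a better vector field, but still needs two winding number computations, Johnson's theorem, an existence theorem for Kasteleyn orientations, and a formula for the relative sign of two dimer configurations. Loebl and Masbaum \cite{LM} reach the Arf invariant formula on closed surfaces by another route. They draw the graph in the plane with crossings and invoke Tesler's theorem on crossing orientations (for a short approach to such planar statements, see \cite{Sp,F}).

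\medskip

The purpose of this note is to replace all these ingredients by one computation of the sign of a permutation. Consider a subgraph in which every vertex has odd degree. Its half-edges can be listed edge by edge, or clockwise around each vertex in turn. Since a cycle of odd length is an even permutation, the sign comparing the two lists is well defined. For a dimer configuration, it is the sign in the Pfaffian. Lemma~\ref{lem:main} says how it changes when a closed curve is added, and we apply this to three curves. A thin bigon shows that only multiplicities modulo $2$ matter. The boundary of a face shows that the Kasteleyn condition means invariance under homology. A simple closed curve in the graph shows that the sign is quadratic. Boundary components and disconnected surfaces need no separate argument. From topology, we use only cellular homology and the intersection form.

Several of the ideas involved are borrowed. Signs obtained by reordering anticommuting variables on half-edges appear in the work of Bravyi \cite{B} and of Gu and Wen \cite{GW}. The closest precedent is due to Gaiotto and Kapustin \cite{GK}, who showed that the Gu--Wen sign, defined for cocycles on a branched triangulation, is a quadratic refinement of the intersection pairing. The canonical ordering at a vertex of odd valence is familiar from Kontsevich's ribbon graph complex (see \cite{CV}), and Norine \cite{N} passed from perfect matchings to $T$-joins in his study of planar drawings. The last line of the proof of Lemma~\ref{lem:main} is Kasteleyn's computation for an alternating cycle. Our extra marks at unmatched vertices correspond to the dimers added in a collar in \cite{CR2}, and the final inversion is the usual one. What we have not found in the literature is the use of odd chains, with multiplicities, to derive the whole theorem from a single identity.

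\medskip

Section~\ref{sec:dimers} fixes the notation, and Section~\ref{sec:sign} contains the lemma. In Section~\ref{sec:Kast} we deduce Theorem 2.2, Corollary 2.3 and Theorem 2.4 of \cite{CR2}, numbered as in the arXiv version.

Throughout, $\SI$ is a compact oriented surface, which may be disconnected and may have boundary. Its genus $g$ is the sum of the genera of its components. Chains and cochains have coefficients in $\Z_2$ unless stated otherwise, and we write $H=H_1(\SI;\Z_2)$ and $b_1=\dim H$.

\section{Dimers and Pfaffians on surface graphs}
\label{sec:dimers}

\subsection{Partition functions}

A {\em surface graph\/} is a finite graph $\G\subset\SI$ which meets $\partial\SI$ in a set $\partial\G$ of univalent vertices, and such that $\oG=\G\cup\partial\SI$ is the $1$-skeleton of a cell decomposition of $\SI$ with the same vertices as $\G$. Loops and multiple edges are allowed, and the boundary of a face may repeat vertices and edges.

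A {\em dimer configuration\/} is a set $D$ of edges of $\G$, none of them a loop, which covers each vertex outside $\partial\G$ exactly once. Its {\em boundary condition\/} $\partial D$ records which vertices of $\partial\G$ are covered, or {\em matched\/}. Given weights $w(e)$ on the edges of $\G$, put $w(D)=\prod_{e\in D}w(e)$.

We fix a dimer configuration $D_0$, and let $\D$ be the set of configurations $D$ with $\partial D=\partial D_0$. For $D\in\D$, the chain $D+D_0$ is a cycle. The {\em partition function\/} and its part in the class $\alpha\in H$ are
\[
Z(\G;w\,|\,\partial D_0)=\sum_{D\in\D}w(D),\qquad
Z_\alpha(\G;w\,|\,\partial D_0)=\sum_{\substack{D\in\D\\ [D+D_0]=\alpha}}w(D).
\]
We abbreviate them by $Z$ and $Z_\alpha$.

\subsection{Orientations and Pfaffians}

Number the vertices $1,\dots,N$, the matched ones being $1,\dots,2n$. Let $K$ be any orientation of the edges of $\oG$. Let $A^K$ be the skew-symmetric matrix of size $2n$ whose $(i,j)$ entry is the total weight of the edges of $\G$ directed from $i$ to $j$, minus the total weight of those directed from $j$ to $i$. If $D\in\D$ consists of the directed edges $i_1\to j_1,\dots,i_n\to j_n$, let $\e^K(D)$ be the sign of the permutation $(i_1,j_1,\dots,i_n,j_n)$. By the definition of the Pfaffian,
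\begin{equation}\label{eq:Pf}
\Pf(A^K)=\sum_{D\in\D}\e^K(D)\,w(D).
\end{equation}

For an oriented closed walk $C$ in $\oG$, let $n^K(C)$ be the number of its steps that go against $K$. For a $1$-cochain $\phi$, let $K+\phi$ be the orientation obtained by reversing the edges $e$ with $\phi(e)=1$. Then
\begin{equation}\label{eq:n}
n^{K+\phi}(C)\equiv n^K(C)+\phi(C)\pmod 2.
\end{equation}

\section{The sign of an odd chain}
\label{sec:sign}

In this section, the orientation $K$ is arbitrary.

\subsection{Strands and marks}

Attach a collar to $\partial\SI$, and thicken $\oG$ into a union of discs $U_v$, one for each vertex, and bands, one for each edge. For each unmatched vertex $v$, choose a point $o_v\in\partial U_v$ in the collar, between the two bands that follow $\partial\SI$. Thus $o_v$ is the direction pointing out of $\SI$ at $v$.

Let $x$ assign an integer $x(e)\ge0$ to each edge $e$ of $\oG$. Draw $x(e)$ disjoint parallel {\em strands\/} along the band of $e$, directed by $K$. The {\em marks\/} of $x$ are the ends of these strands, together with the points $o_v$. We call $x$ {\em odd\/} if every circle $\partial U_v$ carries an odd number of marks.

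Suppose that $x$ is odd. Regard its marks as generators of an exterior algebra, and multiply all of them in two orders.
\begin{itemize}
\item In $\theta_E(x)$, take the strands one by one, writing the initial end and then the final end of each. Finish with $o_{2n+1}\cdots o_N$.
\item In $\theta_V(x)$, take the circles $\partial U_1,\dots,\partial U_N$ in turn, and read each one clockwise.
\end{itemize}
The first product does not depend on the order of the strands, because a product of two marks is central. The second does not depend on where we start on each circle, because a cycle of odd length is an even permutation. We may therefore define $\e^K(x)=\pm1$ by
\[
\theta_E(x)=\e^K(x)\,\theta_V(x).
\]

A configuration $D\in\D$ has exactly one mark on each circle, so it is odd and its sign is the one in \eqref{eq:Pf}. Reversing a strand changes the sign of $\theta_E(x)$, so
\begin{equation}\label{eq:flip}
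\e^{K+\phi}(x)=(-1)^{\phi(x)}\,\e^K(x).
\end{equation}

\subsection{Adding a closed curve}

Let $C$ be an oriented simple closed curve in the thickened graph, which alternates between $k\ge1$ strands along bands and $k$ arcs across discs. It may visit a band or a disc several times. Assume that its strands are disjoint from those of $x$, and that it avoids the points $o_v$. Let $x+C$ be obtained by adding the strands of $C$ to those of $x$, and let $n^K(C)$ be the number of strands that $C$ traverses against $K$. Each arc of $C$ cuts its disc into a left part and a right part. Let $\lambda_x(C)$ be the number of marks of $x$ in the left part, summed over the $k$ arcs.

\begin{lem}\label{lem:main}
If $x$ is odd, then so is $x+C$, and
\[
\e^K(x+C)=(-1)^{1+n^K(C)+\lambda_x(C)}\,\e^K(x).
\]
\end{lem}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.9]
\draw (0,0) circle (1);
\draw[thick,->] (0,-1.6)--(0,0.1);
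\draw[thick] (0,0)--(0,1.6);
\foreach \t in {0,150,210}{\draw (\t:1)--(\t:1.6); \fill (\t:1) circle (1.7pt);}
\fill (0,-1) circle (1.7pt) node[below right]{$t_i$};
\fill (0,1) circle (1.7pt) node[above right]{$s_{i+1}$};
\node at (-0.5,0) {$L$};
\node at (0.5,0) {$R$};
\end{tikzpicture}
\caption{An arc of $C$. Clockwise, the marks read $t_i\,L\,s_{i+1}\,R$.}
\label{fig:arc}
\end{figure}

\begin{proof}
Each arc adds two marks to one circle, so $x+C$ is odd. Say that $C$ runs along a strand from $s_i$ to $t_i$, and then along an arc from $t_i$ to $s_{i+1}$, with indices modulo $k$. By definition,
\[
\theta_E(x+C)=(-1)^{n^K(C)}\,(s_1t_1)(s_2t_2)\cdots(s_kt_k)\,\theta_E(x).
\]

We now extract the ends of the arcs from $\theta_V(x+C)$, one arc at a time. Read clockwise from $t_i$, the circle containing the $i$th arc gives
\[
t_i\,L\,s_{i+1}\,R=(-1)^{|L|}\,(t_is_{i+1})\,LR,
\]
where $L$ and $R$ are the words formed by the marks to the left and to the right of the arc (Figure~\ref{fig:arc}). The central factor $t_is_{i+1}$ can be moved to the front of the whole product. The word $LR$ lists the remaining marks of this circle clockwise, and their number is still odd, so we can go on to the next arc. Since the arcs are disjoint, any other arc has both ends or neither end in $L$. Hence only the marks of $x$ affect the parity of $|L|$, and
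\[
\theta_V(x+C)=(-1)^{\lambda_x(C)}\,(t_1s_2)(t_2s_3)\cdots(t_ks_1)\,\theta_V(x).
\]
Finally, moving $s_1$ past $2k-1$ marks gives $s_1t_1\cdots s_kt_k=-t_1s_2\cdots t_ks_1$.
\end{proof}

\subsection{Bigons, faces and simple closed curves}

Let $C$ now be an oriented simple closed curve in $\oG$ itself, and let $D$ be a dimer configuration. As in \cite{CR2}, we write $\ell_D(C)$ for the number of vertices of $C$ whose dimer leaves $C$ on the left. We write $V_{\partial D}(C)$ for the number of unmatched vertices of $C$ at which the direction pointing out of $\SI$ is on the left of $C$. The boundary of a face $f$ is always oriented with $f$ on its left, and a dot denotes the intersection number modulo $2$.

\begin{prop}\label{prop:three}
\leavevmode
\begin{enumerate}
\item[(i)] The sign $\e^K(x)$ depends only on $x$ modulo $2$. It is therefore a function on the set of $1$-chains
\[
\Odd=\{D_0+y\mid y\text{ is a $1$-cycle in }\oG\},
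\]
which consists of the chains whose boundary is the sum of the matched vertices.
\item[(ii)] For every $x\in\Odd$ and every face $f$,
\[
\e^K(x+\partial f)=(-1)^{1+n^K(\partial f)}\,\e^K(x).
\]
\item[(iii)] For every $D\in\D$, every $1$-cycle $y$ and every oriented simple closed curve $C$ in $\oG$,
\[
\e^K(D+y+C)=(-1)^{1+n^K(C)+\ell_D(C)+V_{\partial D}(C)+y\cdot C}\,\e^K(D+y).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Each part is a case of Lemma~\ref{lem:main}.

(i) Draw two adjacent new strands in the band of an edge $e$, and join their ends to form the boundary of a thin bigon, oriented with the bigon on its left. Exactly one of the two strands goes against $K$, and no mark of $x$ lies on the left. Hence $\e^K(x+2e)=\e^K(x)$.

(ii) Push the boundary of $f$ into $f$, just past the strands of $x$. The result is a simple closed curve, even if $\partial f$ repeats vertices or edges. Its arcs cut off the corners of $f$ on their left, and these contain no mark of $x$.

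(iii) Draw the strands of $D$ and of $y$, and then draw $C$ to the left of these strands in each band that it uses. The marks on the left of $C$ come from the half-edges of $D$ and of $y$ leaving $C$ on the left, and from the points $o_v$ on that side. Those of $D$ number $\ell_D(C)$, and the points $o_v$ number $V_{\partial D}(C)$. Those of $y$ correspond to the crossings of $y$ with a copy of $C$ pushed off to the left, so their number is $y\cdot C$ modulo $2$.
\end{proof}

\section{Kasteleyn orientations and the partition function}
\label{sec:Kast}

\subsection{Existence and classification}

An orientation $K$ of $\oG$ is {\em Kasteleyn\/} if $n^K(\partial f)$ is odd for every face $f$. By Proposition~\ref{prop:three}(ii), this says exactly that $\e^K(x)$ is unchanged when a boundary is added to $x$. Two orientations are {\em equivalent\/} if they differ by a coboundary, that is, by moves which reverse all the edges at a vertex (a loop being reversed twice). Recall that $\G$ is assumed to carry a dimer configuration $D_0$.

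\begin{prop}\label{prop:exist}
Kasteleyn orientations exist, and their equivalence classes form an affine space over $H^1(\SI;\Z_2)$. In particular, there are $2^{b_1}$ classes.
\end{prop}

\begin{proof}
Take any orientation $K$, and define a $2$-cochain by $c(f)=1+n^K(\partial f)$. By Proposition~\ref{prop:three}(ii), we have $\e^K(D_0+\partial S)=(-1)^{c(S)}\e^K(D_0)$ for every $2$-chain $S$. So $c(S)=0$ whenever $\partial S=0$, and hence $c=\delta\phi$ for some $1$-cochain $\phi$. By \eqref{eq:n}, the orientation $K+\phi$ is Kasteleyn if and only if $\delta\phi=c$. The solutions of this equation form a coset of the space of cocycles.
\end{proof}

\subsection{Quadratic forms and spin structures}

A {\em quadratic form\/} is a map $q\colon H\to\Z_2$ such that $q(\alpha+\beta)=q(\alpha)+q(\beta)+\alpha\cdot\beta$ for all $\alpha,\beta$.

\begin{thm}\label{thm:quad}
Let $K$ be a Kasteleyn orientation and $D$ a dimer configuration. There is a quadratic form $q^K_D$ such that, whenever $\alpha\in H$ is represented by oriented simple closed curves $C_1,\dots,C_m$ in $\oG$,
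\begin{equation}\label{eq:q}
q^K_D(\alpha)=\sum_{i<j}C_i\cdot C_j+\sum_{i=1}^m\big(1+n^K(C_i)+\ell_D(C_i)+V_{\partial D}(C_i)\big)\pmod 2.
\end{equation}
Moreover, if $D\in\D$, then for every $1$-cycle $y$,
\begin{equation}\label{eq:def}
(-1)^{q^K_D([y])}=\e^K(D)\,\e^K(D+y).
\end{equation}
\end{thm}

\begin{proof}
Since $D_0$ was arbitrary, we may assume that $D\in\D$. We take \eqref{eq:def} as the definition of $q^K_D$. Its right-hand side depends only on $[y]$, by Proposition~\ref{prop:three}(ii). Adding $C_1,\dots,C_m$ to $D$ one after the other and applying Proposition~\ref{prop:three}(iii) gives \eqref{eq:q}. Every $1$-cycle in a graph is a sum of simple closed curves, so \eqref{eq:q} applies to every class. Putting together a family of curves for $\alpha$ and one for $\beta$, we see that $q^K_D$ is quadratic.
\end{proof}

By \eqref{eq:n} and \eqref{eq:q}, every $1$-cocycle $\phi$ satisfies
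\begin{equation}\label{eq:equiv}
q^{K+\phi}_D(\alpha)=q^K_D(\alpha)+\phi(\alpha).
\end{equation}
The next statement is not needed for the Pfaffian formula.

\begin{cor}\label{cor:spin}
For each dimer configuration $D$, the map $[K]\mapsto q^K_D$ is an isomorphism of affine $H^1(\SI;\Z_2)$-spaces, from the classes of Kasteleyn orientations to the quadratic forms. If $D'$ is another configuration, with any boundary condition, then $q^K_D+q^K_{D'}$ is Poincar\'e dual to $[D+D']\in H_1(\SI,\partial\SI;\Z_2)$.
\end{cor}

\begin{proof}
Two quadratic forms differ by a linear form, so the first claim follows from \eqref{eq:equiv} and Proposition~\ref{prop:exist}. For the second, it suffices to evaluate the linear form $q^K_D+q^K_{D'}$ on a simple closed curve $C$ in $\oG$, where it equals
\[
\ell_D(C)+\ell_{D'}(C)+V_{\partial D}(C)+V_{\partial D'}(C).
\]
The endpoints of $D+D'$ are the vertices unmatched in exactly one of $D$ and $D'$. Prolong $D+D'$ across the collar at these points. The sum above counts, modulo $2$, the half-edges of the resulting relative cycle which leave $C$ on the left. This is its intersection number with $C$.
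\end{proof}

Johnson's theorem \cite{Jo} gives an $H^1(\SI;\Z_2)$-equivariant bijection between spin structures on $\SI$ and quadratic forms. It turns Corollary~\ref{cor:spin} into the statement about spin structures made in \cite{CR2}, and plays no other role here.

\subsection{The Pfaffian formula}

The {\em Arf invariant\/} of a quadratic form $q$ is the normalized sum
\[
\Arf(q)=\frac{2^g}{2^{b_1}}\sum_{\alpha\in H}(-1)^{q(\alpha)}.
\]
It equals $\pm1$ if $q$ vanishes on every component of $\partial\SI$, and $0$ otherwise. Indeed, these components span the radical $H_\partial$ of the intersection form, which has dimension $b_1-2g$. The form $q$ is linear on $H_\partial$, and
\[
\Big(\sum_{\alpha}(-1)^{q(\alpha)}\Big)^2=\sum_{\alpha,\beta}(-1)^{q(\alpha)+q(\alpha+\beta)}
=\sum_{\alpha,\beta}(-1)^{q(\beta)+\alpha\cdot\beta}=2^{b_1}\sum_{\beta\in H_\partial}(-1)^{q(\beta)}.
\]

\begin{thm}\label{thm:Pf}
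Let $\G\subset\SI$ be a surface graph, possibly disconnected and possibly with boundary, and let $D_0$ be a dimer configuration. For every $\alpha\in H_1(\SI;\Z_2)$,
\[
Z_\alpha(\G;w\,|\,\partial D_0)=\frac1{2^{b_1}}\sum_{[K]}(-1)^{q^K_{D_0}(\alpha)}\,\e^K(D_0)\Pf(A^K).
\]
Moreover,
\[
Z(\G;w\,|\,\partial D_0)=\frac1{2^g}\sum_{[K]}\Arf(q^K_{D_0})\,\e^K(D_0)\Pf(A^K).
\]
The sums run over the $2^{b_1}$ classes of Kasteleyn orientations, and each term is independent of the representative $K$. The coefficient $\Arf(q^K_{D_0})\,\e^K(D_0)$ is the same for all $D_0$ with the given boundary condition.
\end{thm}

\begin{proof}
Taking $D_0$ as base point in \eqref{eq:def}, we get $\e^K(D_0)\e^K(D)=(-1)^{q^K_{D_0}([D+D_0])}$ for all $D\in\D$. Hence \eqref{eq:Pf} gives
\[
(-1)^{q^K_{D_0}(\alpha)}\,\e^K(D_0)\Pf(A^K)=\sum_{\beta\in H}(-1)^{q^K_{D_0}(\alpha)+q^K_{D_0}(\beta)}\,Z_\beta.
\]
By \eqref{eq:equiv}, adding a cocycle $\phi$ to $K$ multiplies the term of index $\beta$ by $(-1)^{\phi(\alpha+\beta)}$. So the expression depends only on $[K]$, and averaging it over $[\phi]\in H^1(\SI;\Z_2)$ leaves only the term $Z_\alpha$. By Proposition~\ref{prop:exist}, this is the first formula. Summing it over $\alpha$ gives the second.

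Finally, \eqref{eq:def} shows that
\begin{equation}\label{eq:coeff}
\Arf(q^K_{D_0})\,\e^K(D_0)=\frac{2^g}{2^{b_1}}\sum_{[x]}\e^K(x),
\end{equation}
where $[x]$ runs over $\Odd$ modulo boundaries. The right-hand side involves $D_0$ only through its set of matched vertices.
\end{proof}

\begin{rem}
Three conventions of \cite[Section 2.3]{CR2} have been made precise above. First, the sum defining $\Arf(q)$ is divided there by $2^{b_1}$, but its non-zero values are stated to be $\pm1$ and are used as such. This requires our factor $2^g$. Second, the edges of $\partial\SI$ carry no weight and do not contribute to $A^K$, as in the proof given there. Third, independence of $D_0$ refers to a fixed boundary condition, and this cannot be dropped. If $\G$ is a single edge joining the two boundary circles of an annulus, then its two dimer configurations give different forms on $H=\Z_2$, and exactly one of the two Arf invariants vanishes.
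\end{rem}

\begin{example}
Let $\G$ be the graph in the torus with two vertices, three edges $e_1,e_2,e_3$ and one hexagonal face. The edges have the same cyclic order at both vertices, and directing them all from $1$ to $2$ gives a Kasteleyn orientation $K$. The set $\Odd$ consists of $e_1$, $e_2$, $e_3$ and $e_1+e_2+e_3$, no two of which differ by a boundary. The first three have sign $+1$. The last has sign $-1$, since $s_1t_1s_2t_2s_3t_3=-s_1s_2s_3t_1t_2t_3$. The other three classes are obtained by reversing one edge. By \eqref{eq:flip} and \eqref{eq:coeff}, all four coefficients equal $1$, and with $w_i=w(e_i)$ the theorem reads
\[
2Z=(w_1+w_2+w_3)+(-w_1+w_2+w_3)+(w_1-w_2+w_3)+(w_1+w_2-w_3).
\]
\end{example}

\end{document}
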